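# Hitting topological minors on bounded treewidth graphs: lifts and the single-exponential frontier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a finite collection $\mathcal F$ of connected graphs. The $\mathcal F$-TM-Deletion problem asks for a smallest vertex set whose removal leaves a graph in the class $\mathcal C$ of graphs with no topological minor in $\mathcal F$. Baste, Sau, and Thilikos asked for the optimal dependence on the treewidth $\mathsf{tw}$ of the input, for every $\mathcal F$. We show that this dependence is governed by covering graphs. If $\mathcal C$ is closed under certain covers, which we call lifts, then the problem can be solved deterministically in time $2^{O(\mathsf{tw})}\cdot n^{O(1)}$. If closure already fails for cyclic lifts, then it cannot be solved in time $2^{o(\mathsf{tw}\log \mathsf{tw})}\cdot n^{O(1)}$ unless $\mathsf{FPT}=\mathsf{W}[1]$. We prove that one of the two cases applies to every $\mathcal F$ outside an explicit exceptional family. In particular, we obtain a dichotomy whenever $\mathcal F$ contains a subcubic graph, and whenever $\mathcal F$ consists of triangle-free graphs.

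## 1 Introduction

A graph $H$ is a *topological minor* of $G$ if some subgraph of $G$ is a subdivision of $H$. For a fixed finite collection $\mathcal F$, the $\mathcal F$-TM-Deletion problem asks how many vertices must be removed from a graph to destroy all its topological minors from $\mathcal F$. Special cases include Vertex Cover, Feedback Vertex Set, Bounded-Degree Deletion, and every problem of hitting ordinary minors.

All these problems are fixed-parameter tractable by treewidth [11]. Baste, Sau, and Thilikos [2] began a systematic study of the best possible dependence on this parameter, with a classification of all collections as its final aim. For topological minors, they gave an algorithm running in time $2^{O(\mathsf{tw}\log\mathsf{tw})}\cdot n$ when $\mathcal F$ contains a subcubic planar graph, and a double-exponential one in general. They later designed separate single-exponential algorithms for stars and six small graphs [3]. They also proved superexponential lower bounds, under the Exponential Time Hypothesis (ETH), for most single connected graphs and for some collections [4]. For ordinary minors this led to a dichotomy for one connected graph [5]; see also [16]. These results do not provide a criterion for general collections.

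**Our results and techniques.** Let $\mathcal F$ consist of connected graphs, and let $\mathcal C$ be the class of graphs with no topological minor in $\mathcal F$. A *lift* of a graph is a cover pulled back from a triangle-free quotient, and a *twist* is a cyclic lift over the quotient $C_4$. We prove the following.

1. If $\mathcal C$ is closed under connected lifts of large degree, then $\mathcal F$-TM-Deletion can be solved in time $2^{O(\mathsf{tw})}\cdot n^{O(1)}$, even with vertex weights.
2. If some graph of $\mathcal C$ can be twisted so that it leaves $\mathcal C$ in all large degrees, then there is no algorithm running in time $2^{o(\mathsf{tw}\log\mathsf{tw})}\cdot n^{O(1)}$ unless $\mathsf{FPT}=\mathsf W[1]$. This assumption is implied by the ETH.
3. One of these two cases holds if $\mathcal F$ contains a subcubic graph, or contains a topological minor of a chain of triangles, or has no member containing a *wreath*, which is a ring-like union of triangles.

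We do not reach the full classification. Collections with disconnected members are not treated, and the collections excluded in item 3 may fall between items 1 and 2.

The algorithm is the main part of the work. The tractable classes can contain bounded-degree expanders, so we cannot bound the treewidth of solutions as in [2], or count them as one counts planar graphs. Instead, we let the dynamic programming confuse a solution with other graphs that look the same locally, and we prove that all of these lie in $\mathcal C$. If a component has few disjoint long cycles, any graph confused with it is equivalent to one of its lifts, and a count modulo a prime excludes lifts of small degree. If it has many, we cut a hypothetical topological minor into small pieces, find the pieces in a lift, and reconnect them by twisting.

**Related techniques.** Our test for acyclicity is Cut&Count [12] modulo a prime, and we shrink tables by the rank-based method of [6]. Pilipczuk [19] gave a general logical condition that suffices for single-exponential time. That local tests cannot distinguish a graph from its covers goes back to Angluin [1]. Completing partial covers and building towers of cyclic covers are standard in topology [21, 14]. The special role of triangles was identified by Bonnet et al. [9]. Permutation gadgets appear in [18, 9, 4], and reductions to instances of logarithmic width in [8].

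**Organization of the paper.** Section 2 contains preliminaries and Section 3 states the results. Section 4 develops the linking tools, and Section 5 proves item 3. The algorithm is given in Sections 6 and 7, and the lower bounds in Section 8. Section 9 lists open questions.

## 2 Preliminaries

**Graphs.** Graphs are simple and, except for the universal covers in Section 5, finite. Throughout, $\mathcal F$ is a fixed finite non-empty collection of connected graphs, each with at least one edge. We write $h$ for the maximum order of its members and $\mathcal C=\mathsf{ex}_{\mathsf{tm}}(\mathcal F)$. The class $\mathcal C$ is closed under topological minors and disjoint unions. All hidden constants depend only on $\mathcal F$.

**Cacti and cores.** An edge is *free* if it lies in no triangle. A cycle is *long* if it has length at least four. A *cactus* is a connected graph with no long cycle, so its blocks are edges and triangles. In a rooted cactus, the *top* of a block is its vertex nearest to the root, and its other vertices are its *children*.

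Let $G$ be connected and contain a long cycle. Its *core* is the set of vertices lying on a path, possibly trivial, whose ends lie on long cycles. Every vertex of a block of order at least four lies on a long cycle. Hence the core is the union of the blocks in the smallest subtree of the block tree that contains all such blocks. This gives the following.

**Observation 1.** *The core induces a connected graph and contains every path between two of its vertices. The graph $G$ arises from it by attaching a rooted cactus at each vertex. If $v$ is in the core, $w\ne v$, and $A$ is the component of $G-w$ containing $v$, then $G[A\cup\{w\}]$ has a long cycle. If $v$ is not in the core, this fails for some neighbor $w$ of $v$.*

**Lifts and twists.** A *layout* of $G$ is a map $\gamma$ from $V(G)$ to the nodes of a triangle-free graph $\Gamma$ that sends adjacent vertices to equal or adjacent nodes. Its fibers, which may be empty, are its *parts*.

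Orient $\Gamma$ and assign a permutation $\pi_{ab}$ of $[k]$ to each edge $ab$. The resulting *lift of degree $k$* has vertex set $V(G)\times[k]$. An edge $uv$ inside a part gives the edges $(u,i)(v,i)$. An edge $uv$ from part $a$ to part $b$ gives the edges $(u,i)(v,\pi_{ab}(i))$. The lift is a *$k$-twist* if $\Gamma=C_4$, one permutation is a $k$-cycle, and the other three are identities.

**Observation 2.** *The projection of a lift onto $G$ is a covering map. Triangles lift to triangles, long cycles to long cycles, free edges to free edges, and cacti to disjoint copies of themselves. If $G$ is connected and has a long cycle, then the core of each component of a lift is the preimage in that component of the core of $G$.*

A free edge $e=uv$ determines the $C_4$-layout whose parts are $\{u\}$, $\{v\}$, $N(v)\setminus\{u\}$, and the remaining vertices. Its $k$-twist consists of $k$ copies of $G-e$, with $u$ in each copy joined to $v$ in the next. We call this *twisting at $e$*. In the same way, twisting at an edge of $\Gamma$ in any layout gives a twist of $G$.

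We call $\mathcal C$:

- *twist-closed* if, for every $G\in\mathcal C$ and every $C_4$-layout of $G$, the $k$-twist belongs to $\mathcal C$ for infinitely many $k$;
- *lift-closed* if there is $k_1$ such that every connected lift of degree at least $k_1$ of a graph in $\mathcal C$ belongs to $\mathcal C$.

Both definitions concern large degrees, because a small lift need not be a topological minor of a large one. Rings of triangles are an example.

**Boundaried graphs.** Two graphs with $t$ labeled boundary vertices have the same *type* if replacing one by the other never affects membership in $\mathcal C$, whatever is glued to the boundary. The type of a graph assembled along boundaries depends only on the types of the pieces. We only need $t\in\{1,2\}$.

**Proposition 1.** *The following hold.*

1. *For each $t$ there are finitely many types* [2, Section 4].
2. *Every $n$-vertex graph in $\mathcal C$ has $O(n)$ edges* [15].
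3. *If a graph has no $b$ disjoint long cycles, then its long cycles are met by a set whose size is bounded in terms of $b$* [20, for the minor $C_4$].
4. *A tree decomposition of width $O(\mathsf{tw})$ can be found in time $2^{O(\mathsf{tw})}\cdot n$* [7].

**Parameterized complexity.** We read $\mathsf{FPT}\neq\mathsf W[1]$ as saying that $q$-Clique has no algorithm running in time $f(q)\cdot n^{O(1)}$, for any function $f$. The ETH implies this [10].

## 3 Formal statement of the results

A *triangle chain* arises from a path by adding, for each edge, a new vertex adjacent to its two ends. A *wreath* is a connected graph without free edges that can be contracted to a triangle-free graph containing a cycle. We call $\mathcal F$ *exceptional* if all three of the following hold:

- no graph in $\mathcal F$ is subcubic;
- no graph in $\mathcal F$ is a topological minor of a triangle chain;
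- some graph in $\mathcal F$ has a wreath as a subgraph.

For instance, $\mathcal F$ is not exceptional if $\mathcal C$ excludes a minor, or excludes a Robertson chain in the sense of [17].

**Theorem 1.** *Suppose that $\mathcal F$ is not exceptional and that $\mathsf{FPT}\ne\mathsf W[1]$. If $\mathcal C$ is twist-closed, then the optimal running time of $\mathcal F$-TM-Deletion is $2^{\Theta(\mathsf{tw})}\cdot n^{O(1)}$. Otherwise, the problem cannot be solved in time $2^{o(\mathsf{tw}\log\mathsf{tw})}\cdot n^{O(1)}$.*

When $\mathcal F$ contains a subcubic planar graph, the second bound matches the algorithm of [2]. Theorem 1 follows from the next three results. The last two also hold for exceptional collections.

**Theorem 2.** *If $\mathcal C$ is lift-closed, then it is twist-closed. The converse holds if $\mathcal F$ is not exceptional.*

**Theorem 3.** *If $\mathcal C$ is lift-closed, then $\mathcal F$-TM-Deletion, even with vertex weights, can be solved deterministically in time $2^{O(\mathsf{tw})}\cdot n^{O(1)}$.*

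**Theorem 4.** *Assume $\mathsf{FPT}\ne\mathsf W[1]$. Then unweighted $\mathcal F$-TM-Deletion cannot be solved in time $2^{o(\mathsf{tw})}\cdot n^{O(1)}$. If $\mathcal C$ is not twist-closed, then it cannot be solved in time $2^{o(\mathsf{tw}\log\mathsf{tw})}\cdot n^{O(1)}$. Both bounds hold also for pathwidth.*

For example, Theorem 3 applies to the class of graphs whose 2-core has maximum degree at most $d$. It also applies to the class of graphs in which every component is a tree or has maximum degree at most $d$. In both cases the minimal non-members consist of a star and boundedly many paths, and closure under covers is immediate.

A third example is $\mathcal F=\{H\}$, where $H$ is $K_{1,d}$ with one edge subdivided once. A connected graph in $\mathcal C$ either has maximum degree less than $d$, or has a dominating vertex and hence only trivial lifts. So these problems are single-exponential for all $d$. They have to be added to the stars as exceptions to the lower bound summarized in [2, Section 1].

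## 4 Linking paths in twist-closed classes

In this section $\mathcal C$ is twist-closed. Let $D$ be a subgraph of $J$. An *exit* of $D$ is a pair $(u,e)$ such that $u\in V(D)$, the edge $e\notin E(D)$ is incident with $u$, and $e$ is free in $J$ and lies on a cycle of $J$.

**Lemma 1.** *Let $J\in\mathcal C$ be connected and let $D$ be a subgraph of $J$.*

1. *Let $(u_1,e_1),\dots,(u_{2r},e_{2r})$ be distinct exits with $u_{2i-1}\ne u_{2i}$. Suppose that $D$ is connected or that $J-e_1$ has a long cycle. Then $\mathcal C$ contains a graph obtained from $D$ by joining each $u_{2i-1}$ to $u_{2i}$ by a path with its own new internal vertices.*
2. *If $D$ is connected and has at least three exits, then $J-e$ has a long cycle for every exit edge $e$.*

*Proof.* Suppose first that $D$ is connected and that $J-e_1$ is a cactus for some exit edge $e_1$. Every other exit edge is free, so it is a bridge of $J-e_1$. It lies on a cycle of $J$, so it separates the ends of $e_1$ in $J-e_1$. Deleting all exit edges therefore leaves components that these edges join in a ring. The component containing $D$ is incident with exactly two edge-ends. Thus $D$ has at most two exits, and if it has two, going around the ring joins them. This proves (2), and also (1) in this case.

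Now let $J-e_1$ have a long cycle. A *lollipop at $u$* is a path from $u$ together with a long cycle that meets the path exactly in its last vertex. We first give every exit its own lollipop.

Twist at $e_1$ with a degree $k\ge3$ for which the result is in $\mathcal C$, and keep $D$ in copy $0$. The one or two listed exits using $e_1$ now lead into copies $1$ and $-1$. Each copy is connected and has a long cycle, so these exits obtain lollipops. The other exits remain exits, and deleting any of their edges leaves a long cycle in copy $1$. We can therefore repeat the step, each time keeping everything built so far in copy $0$.

At the end, retain $D$ and the lollipops, and add edges and vertices that make this subgraph connected without creating new cycles. Call the result $J'\in\mathcal C$. On the cycle of the $i$th lollipop choose an edge $f_i=x_iy_i$, where $x_i$ is the last vertex of the path. The edges $f_i$ are free, and deleting them leaves $J'$ connected.

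Twist at $f_1$. Then twist the result along the pullback of the $C_4$-layout of $f_2$. For suitable degrees at least two, we obtain a graph in $\mathcal C$ made of copies of $J'-f_1-f_2$ indexed by pairs $(a,b)$. Here $x_1$ in copy $(a,b)$ is joined to $y_1$ in copy $(a+1,b)$, and $x_2$ in copy $(a,b)$ is joined to $y_2$ in copy $(a,b+1)$. So $x_1$ and $x_2$ in copy $(0,0)$ are joined by a path through the copies $(1,0)$, $(1,1)$, and $(0,1)$.

Hence $J'-f_1-f_2$, together with a new $x_1$–$x_2$ path, belongs to $\mathcal C$. Repeating this for the remaining pairs proves (1). ∎

Set $\ell=2h^2+3$. A *tail* of a subgraph $D$ is a path $v_0v_1\dots v_\ell$ that meets $D$ exactly in $v_0$. The next lemma turns tails into exits.

**Lemma 2.** *Let $T$ be a connected graph with a long cycle, and let $D$ be a connected subgraph. Consider at most $h^2$ tails of $D$ that are disjoint outside $D$ and end in the core of $T$. There is a connected graph $T'$ with $D\subseteq T'\subseteq T$ in which free edges of $D$ remain free, and in which each tail can be replaced by a path, its* lead*, so that:*

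- *each lead meets $D$ only in the first vertex of its tail, and the leads are disjoint outside $D$;*
- *the union of $D$ and the leads has an exit in $T'$ at the last vertex of each lead, and this vertex is outside $D$.*

*Proof.* Extend the sets $\{v_1,\dots,v_\ell\}$ of the tails to a maximal family of disjoint connected sets $A_j$ in $T-V(D)$. Every edge leaving $A_j$ then ends in $D$ or in another $A_i$. If $T[A_j]$ has a long cycle, let $B_j$ be a connected spanning subgraph of $T[A_j]$ whose only cycle is long.

Otherwise let $B_j$ be a spanning tree of the cactus $T[A_j]$, and root this cactus at $v_1$. A path has at most two edges in each block, so $v_\ell$ is at distance at least $h^2+1$ from $v_1$. Let $w$ be the top of the block in which $v_\ell$ is a child. All vertices in the component of $T[A_j]-w$ containing $v_\ell$ are at least that far from $v_1$. By Observation 1, one of them, say $b_j$, is incident with an edge $f_j$ leaving $A_j$.

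Let $T'$ consist of $D$, the first edges of the tails, the graphs $B_j$, and the edges $f_j$. Every vertex outside $D$ has at most one $T'$-neighbor in $D$. Hence free edges of $D$ remain free.

If $B_j$ has a cycle, then every vertex outside $A_j$ has at most one $T'$-neighbor in $A_j$. So the edges of that cycle are free, and we let the lead run through $B_j$ to the cycle.

If $B_j$ is a tree, consider its $v_1$–$b_j$ path. This path lies on a cycle of $T'$ through $f_j$ and has at least $h^2+2$ vertices. At most $h^2+1$ vertices of $A_j$ have a $T'$-neighbor outside $A_j$. So some vertex of the path has none, and a path edge at that vertex is free. We let the lead stop just before this edge. ∎

**Lemma 3.** *Suppose that some triangle-free $J\in\mathcal C$ has minimum degree at least two and a vertex $v$ of degree $d\ge3$. Then $\mathcal C$ contains every graph of maximum degree at most $d$.*

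*Proof.* We may assume that $J$ is connected. Each edge at $v$ lies on a cycle, or is a bridge with a cycle on its far side. This gives a tree $D$ centered at $v$ with $d$ exits, reached from $v$ by paths that share only $v$. By Lemma 1(2), deleting an exit edge leaves a long cycle.

Twist at this edge with a large degree. We obtain a connected graph in $\mathcal C$ with many disjoint long cycles and many disjoint copies of $D$, each having $d$ exits. By Lemma 1(1), we can link the copies into a subdivision of any given graph of maximum degree at most $d$. ∎

**Lemma 4.** *The core of every connected graph in $\mathcal C$ with a long cycle induces a graph of maximum degree at most $\Delta=2h+2$.*

*Proof.* Work in the graph $G$ induced by the core, and suppose that $v$ has degree more than $\Delta$. For each component $A$ of $G-v$, choose a subgraph as follows.

If $v$ has at least three neighbors in $A$, properly 2-color a spanning tree of $A$ and keep the larger color class of these neighbors. Take the minimal subtree containing them, and their edges to $v$. Otherwise take a long cycle in $G[A\cup\{v\}]$, which exists by Observation 1. If it avoids $v$, add a path from $v$ to it.

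The union of these subgraphs is triangle-free, has minimum degree at least two, and contains at least half of the edges at $v$. By Lemma 3, $\mathcal C$ contains every graph on $h$ vertices, a contradiction. ∎

## 5 Proof of Theorem 2

Consider a layout $G\to\Gamma$ with $\Gamma$ connected, and let the tree $\widetilde\Gamma$ be the universal cover of $\Gamma$. Define $\widetilde G$ by placing at each node of $\widetilde\Gamma$ a copy of the corresponding part, and joining adjacent copies as in $G$.

**Lemma 5.** *If $\mathcal C$ is twist-closed and $G\in\mathcal C$, then every finite subgraph of $\widetilde G$ embeds in a lift of $G$ that belongs to $\mathcal C$. The embedding commutes with the projections to $G$.*

*Proof.* The subgraph lies over a finite subtree $U$ of $\widetilde\Gamma$. We maintain a finite cover $\Gamma'$ of $\Gamma$ whose corresponding lift of $G$ is in $\mathcal C$, and a locally injective map $U\to\Gamma'$ over $\Gamma$. Initially $\Gamma'=\Gamma$.

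If the map is not injective, choose two nodes with the same image at minimum distance. The path between them maps onto a cycle of $\Gamma'$. Twist at an edge of this cycle, with a degree at least two that keeps the lift in $\mathcal C$. Since $U$ is a tree, the map lifts to the new cover, where it separates the two nodes. Pairs that were separated stay separated, so eventually the map is injective. ∎

*Proof of Theorem 2.* Let $\mathcal C$ be lift-closed and let $k\ge k_1$ be prime. Each component of a $k$-twist of $G\in\mathcal C$ is a lift of degree $1$ or $k$ of a component of $G$. So the twist is in $\mathcal C$, and $\mathcal C$ is twist-closed.

Conversely, let $\mathcal C$ be twist-closed. Suppose that a connected lift $\widehat G$ of $G\in\mathcal C$, of degree $k\ge h$, contains a subdivision $M$ of some $H\in\mathcal F$. We show that $\mathcal F$ is exceptional.

Split the parts of the layout into their components. We may thus assume that $\Gamma$ arises by contracting connected parts; it is still triangle-free. The lift corresponds to a connected cover $\widehat\Gamma$ of $\Gamma$, and $\widetilde G$ covers $\widehat G$.

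A *cluster* is a component of the graph obtained from $M$ by deleting its free edges. Every triangle of $M$ is a triangle of $H$, so each cluster is isomorphic to a subgraph of $H$. We say that a connected subgraph of $\widehat G$ *lifts* if its preimage in $\widetilde G$ consists of isomorphic copies of it.

*Some cluster does not lift.* Suppose that all do. Extend the clusters by free edges to a connected spanning subgraph $D$ of $M$, creating no new cycles. Then $D$ lifts. Fix a copy $\widetilde D$ in the preimage $\widetilde M$ of $M$.

Each edge $f\in E(M)\setminus E(D)$ is free and lies on a long cycle of $M$. Each of its two ends determines a free edge $\widetilde f$ of $\widetilde M$ at $\widetilde D$. If $\widetilde f$ lies on a cycle of $\widetilde M$, add such a cycle to $\widetilde D$. Let $D^+$ be the resulting finite connected graph.

If instead $\widetilde f$ is a bridge, then a long cycle through $f$ lifts to a two-way infinite path through $\widetilde f$. Follow it away from $\widetilde D$ for $\ell$ edges. This gives at most $h^2$ tails of $D^+$. They are disjoint outside $D^+$, since they lie beyond different bridges.

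By Lemma 5, $D^+$ and its tails embed in a component $T\in\mathcal C$ of a lift of $G$. The tails project into long cycles of $\widehat G$, so by Observation 2 they lie in the core of $T$. Apply Lemma 2 to $D^+$. The union of $\widetilde D$ and the leads now has an exit for each end of each $f$. By Lemma 1, $\mathcal C$ contains a subdivision of $M$, a contradiction.

Let $B$ be a cluster that does not lift. We check the three conditions.

*$\mathcal C$ contains all subcubic graphs.* If $\Gamma$ has at most one cycle, then $\widehat\Gamma$ has girth at least $4k>h$. The image of $B$ in $\widehat\Gamma$ is then a tree, and $B$ lifts. So $\Gamma$ has two independent cycles. Take a spanning tree in each part of $G$, and one edge of $G$ for each edge of $\Gamma$. This subgraph is triangle-free, and its 2-core has a vertex of degree at least three. Now apply Lemma 3.

*$\mathcal C$ contains all triangle chains.* Free groups are torsion-free, so a component of the preimage of $B$ is infinite. It is locally finite and has no free edges. Join two distant vertices in it by a shortest sequence of triangles in which consecutive triangles intersect. Non-consecutive triangles are then disjoint. If two consecutive triangles share an edge, their neighbors in the sequence meet them only in their two private vertices. Delete the shared edge and suppress one of its ends. This produces arbitrarily long triangle chains as topological minors, and they belong to $\mathcal C$ by Lemma 5.

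*$B$ is a wreath.* Contract every edge of $B$ that lies inside a part of the layout $\widehat G\to\widehat\Gamma$. The result maps homomorphically to $\widehat\Gamma$, so it is triangle-free. It is not a tree, since otherwise $B$ would lift. ∎

## 6 Local certificates

In this section and the next, $\mathcal C$ is lift-closed with threshold $k_1$, and hence twist-closed. Fix a prime $p>k_1$, and set
$$y_0=h+h^2(2\ell+2),\qquad y=y_0(1+5\Delta),\qquad z=y+2(\Delta y+1).$$
A connected graph in $\mathcal C$ is *rich* if it has more than $y\Delta^{z+1}$ disjoint long cycles, and *poor* otherwise.

**Skeletons.** A *skeleton* of a connected graph $G$ is a non-empty set $S$ such that $G$ arises from $G[S]$ by attaching, at each $a\in S$, a cactus $T_a$ rooted at $a$. The cacti share no vertices outside $S$. Each $T_a$ contains at most one other vertex of $S$, its *far end*. A far end lies in only one block of $T_a$ and is at distance at least four from $a$ in $T_a$. No vertex is the far end of two cacti.

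For a rich graph we use the core as its skeleton, with no far ends.

**Lemma 6.** *There is a constant $c$ such that every poor graph has a skeleton of size at most $c$.*

*Proof.* For a cactus, take one vertex. Otherwise let $W$ be a bounded set of core vertices meeting all long cycles (Proposition 1). Mark the core neighbors of $W$ outside $W$. By Lemma 4 there are boundedly many. A component of $G-W$ with no marked vertex hangs from one vertex of $W$. The other components are adjacent to $W$ only through marked vertices.

In the vertex–block incidence forest of $G-W$, take the minimal subforest that connects the marked vertices within each component. Put into $S$ the set $W$, the marked vertices, the vertices of degree at least three in this subforest, and all vertices of blocks of degree three in it.

The rest of the subforest forms boundedly many chains of blocks between vertices of $S$. If a chain has at most five blocks, add all its vertices to $S$. Otherwise add the vertices of its first and last block. The remaining blocks of the chain form part of the cactus rooted at one end of this remainder, and the other end is its far end. Everything else hangs from single vertices. ∎

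Set $\rho=c+y_0z+y_0+z+1$. For every type that contains a cactus, fix one such cactus as its *representative*.

**Annotations.** Let $G=L\cup R$, where $L$ and $R$ are induced subgraphs, and let $X=V(L)\cap V(R)$. The *side* of a vertex records whether it lies in $V(L)\setminus X$, in $X$, or in $V(R)\setminus X$.

Suppose that $G\in\mathcal C$. Choose a skeleton of each component as above, and let $S$ be their union. A *canonical annotation* of $G$ consists of $S$ and the following data.

- The edges not inside $S$ are partitioned into *cells*, namely the blocks of the cacti $T_a$. Each cell has a top and one or two children.
- Each vertex $v$ has a *type* $\tau(v)$. For $v\in S$ it is the type of $T_v$. For $v\notin S$ it is the type of the subcactus below $v$. The first boundary vertex is $v$. If the far end occurs in this graph, it is the second boundary vertex, and $\tau(v)$ also records its color, defined next.
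- Each $v\in S$ has a *color* $\chi(v)$. In a poor component the colors are distinct, and color $1$ is used. In a rich component, vertices within distance $2\rho$ have distinct colors.
- Each $v\in S$ has a *chart* $\lambda(v)$. In a poor component, this is the graph induced by the whole skeleton of the component. In a rich component, it is the ball of radius $\rho$ around $v$ in the core. The vertices of a chart are named by their colors. Each carries three *attributes*: its side, its type, and whether it is a child.
- Each vertex has an *atlas*. This is the set of pairs $(\chi(v),\lambda(v))$ occurring in its component, tagged as rich or poor.

By Lemmas 4 and 6, all labels can be taken from a fixed finite set.

An *annotation* of an arbitrary graph $L\cup R$ consists of data of the same form, where cells are edges or triangles with designated tops. It is *locally valid* if it obeys the following rules.

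- **(A1)** Adjacent vertices have the same atlas. The atlas of $v\in S$ contains $(\chi(v),\lambda(v))$.
- **(A2)** Each $v\notin S$ is a child in exactly one cell, whose top is the *parent* of $v$. Each $v\in S$ is a child in at most one cell.
- **(A3)** Take the cells with top $v$, and attach at each child $u\notin S$ the representative of $\tau(u)$. The result has type $\tau(v)$. A child in $S$, or a second boundary vertex of a representative, serves as the second boundary vertex and supplies the recorded color. There is at most one such vertex.
- **(A4)** For $v\in S$, the vertex $\chi(v)$ of $\lambda(v)$ has the attributes of $v$. The map $\chi$ sends $N(v)\cap S$ bijectively to the neighbors of $\chi(v)$ in $\lambda(v)$.
- **(A5)** For adjacent $u,v\in S$ with a rich atlas, the balls of radius $\rho-1$ around $\chi(u)$ in $\lambda(u)$ and $\lambda(v)$ coincide, attributes included.
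- **(A6)** Distinct vertices within distance $2\rho$ in $L[S]$, or in $R[S]$, have distinct colors.

It is *valid* if, in addition:

- **(B1)** Following parents from any vertex leads to $S$.
- **(B2)** In each component with a poor atlas, the number of vertices of color $1$ is congruent to $1$ modulo $p-1$.

Canonical annotations are valid. The following converse is the key to the algorithm.

**Lemma 7.** *Let $G\in\mathcal C$ be canonically annotated. If $G'$ has a valid annotation all of whose atlases occur in $G$, then $G'\in\mathcal C$.*

*Proof.* We may assume that $G'$ is connected, and replace $G$ by a component with the same atlas. Write $G=L\cup R$ and $G'=L'\cup R'$, with boundaries $X,X'$ and sets $S,S'$.

By (A2), (A3), and (B1), the cells descending from $a\in S'$ form a cactus of type $\tau(a)$. In particular, it has a far end exactly when $\tau(a)$ says so, and this far end has the recorded color.

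**The poor case.** Replace the cactus at each $a\in S'$ by a copy of the cactus at the vertex of $G$ with the same color. The types agree by (A4), so membership in $\mathcal C$ is unaffected. Call the resulting connected graph $G''$.

Suppose that the cactus at color $i$ in $G$ has a far end of color $j$. By (A2) and (A4), the cacti of $G''$ match the vertices of color $i$ bijectively with those of color $j$. Together with (A4), this shows that the colors extend to a covering map $G''\to G$. By (B2), its degree is $1$ or at least $p$.

We claim that this cover is a lift. By (A6) and $\rho\ge c$, it is trivial over $L[S]$ and over $R[S]$. Lay out $G[S]$ with the parts $S\setminus V(R)$, $S\setminus V(L)$, and the components of $G[S\cap X]$. The quotient is a subgraph of some $K_{2,r}$. Put each cactus with no far end into the part of its root. For each other cactus, split its vertices outside $S$ into three new parts, according to whether their distance from the root is one, two, or more.

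This adds paths or cycles of length four to the quotient, so it remains triangle-free. The graph $G''$ is a lift for this layout. Hence $G''\in\mathcal C$.

**The rich case.** There are no far ends. Replace all attached cacti, in both graphs, by the representatives of their types. Suppose that $G'$ contains a subdivision $M$ of some $H\in\mathcal F$. Every attached cactus of $G'$ also occurs in $G$, so $M$ meets $S'$.

*Step 1: cutting $M$ into pieces.* The path of $M$ representing an edge of $H$ meets $S'$ in a subpath, possibly empty. If this subpath has more than $2\ell+2$ vertices, keep only its first and last $\ell$ edges. The remaining graph has components $D_1^+,\dots,D_s^+$. Each consists of a connected graph $D_i$ and tails lying in $S'$. There are at most $h^2$ tails and at most $y_0$ vertices of $S'$ in total. Each $D_i^+[S']$ is connected and non-empty.

Choose a vertex $x_i$ of $D_i^+[S']$. By (A1), we may identify $\lambda(x_i)$ with a ball in the core of $G$. Let $v$ be at distance $j<\rho$ from $x_i$ in $G'[S']$. By (A5) and induction, the balls of radius $\rho-j$ around $\chi(v)$ in $\lambda(x_i)$ and in $\lambda(v)$ coincide. So the colors define a map $\varphi_i$ from these vertices to $S$. It preserves attributes and is bijective on neighborhoods within the skeletons. Let $Y_0$ be the union of the sets $\varphi_i(D_i^+[S'])$.

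*Step 2: thinning $G$ away from the images.* In this step we work in the core of $G$. Let $Y$ consist of $Y_0$, its neighbors, and four more vertices for each edge $uw$ with $u\in Y_0$. These four are consecutive vertices of a long cycle in $A\cup\{w\}$, where $A$ is the component of $G-w$ containing $u$. Then $|Y|\le y$. Since $G$ is rich, some long cycle $Q$ is at distance more than $z$ from $Y$. Fix an edge $e$ of $Q$.

Let $G_1$ consist of all edges incident with $Y$, a maximal spanning forest of $G-Y$ containing $Q-e$, and the edge $e$. For every $W\subseteq Y$, vertices that are connected in $G-W$ remain connected in $G_1-e-W$. So each chosen path on four vertices still lies on a long cycle of $G_1-e$. That cycle lies in the component of $G_1-e-w$ containing $u$, together with $w$. By Observation 1,
$$Y_0\ \text{ is contained in the core of }\ G_1-e. \tag{1}$$

Start with $Z=Y$. As long as $G_1$ has a path or cycle of length two or three with its ends in $Z$ and its interior outside $Z$, add the interior to $Z$. To bound this process, identify $Z$ to one vertex and delete loops. The cyclomatic number of this multigraph is initially at most $\Delta y+1$, and it drops at each step. Hence $|Z|\le z$, and $Z$ avoids $Q$.

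Lay out $G_1$ with the parts $Z\setminus V(R)$, $Z\setminus V(L)$, the components $X_1,\dots,X_r$ of $G_1[Z\cap X]$, and the singletons outside $Z$. The quotient is triangle-free. Indeed, the parts inside $Z$ form a subgraph of $K_{2,r}$, the graph $G_1-Z$ has no triangle, and the choice of $Z$ excludes mixed triangles. Finally, restore the attached cacti, putting each in the part of its root. The graph $G_1$ is a subgraph of $G$, so it belongs to $\mathcal C$.

*Step 3: embedding a piece in a lift.* Fix $i$. Let $x\in X'$ be a vertex of $D_i^+[S']$, with $\varphi_i(x)\in X_j$. By local bijectivity and (A6), the graph $X_j$ has an isomorphic preimage through $x$ in $G'[X']$. Two such preimages are equal or disjoint. Add all of them to $D_i^+[S']$, obtaining a graph $E_i$ on at most $y_0z$ vertices. The map $\varphi_i$ is a homomorphism from $E_i$ to $G_1[Z]$.

Number the components of $E_i\cap L'$, and separately those of $E_i\cap R'$. By (A6), $\varphi_i$ is injective on each of these components. Every added preimage of $X_j$ thus has a left number and a right number, and different preimages of the same $X_j$ differ in both. This defines a partial injection. Extend it to a permutation $\pi_j$ of a set containing all the numbers.

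Form the lift of $G_1-e$ that has $\pi_j$ on the edge from $X_j$ to $Z\setminus V(L)$, and identities elsewhere. Send a vertex $v$ of $E_i$ to $(\varphi_i(v),\nu)$, where $\nu$ is its left number if $v\in V(L')$, and its right number otherwise. This is an embedding. Since types are preserved, it extends to the attached cacti. So $D_i^+$ lies in a component $T_i$ of the lift. By (1) and Observation 2, its tails end in the core of $T_i$.

*Step 4: reconnecting the pieces.* Take the disjoint union of these $s$ lifts and of $k_1$ further copies of $G_1-e$. Extend it to a lift of $G_1$ by assigning to $e$ a permutation with a single cycle. Then $Q$ lifts to one cycle, so the lift is connected. Its degree is at least $k_1$, so it belongs to $\mathcal C$.

Apply Lemma 2 to $D_i$ in $T_i$, obtaining $T_i'$. Choose a long cycle in one of the further copies. Connect this cycle and the graphs $T_i'$ inside the lift without creating new cycles. All exits remain exits. By Lemma 1, we can link the two leads that replace each deleted middle portion of $M$. Thus $\mathcal C$ contains a subdivision of $H$, a contradiction. ∎

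## 7 Proof of Theorem 3

Fix a graph in $\mathcal C$ with vertex set $X$, where $|X|\le t$. A *partial solution* is a vertex-weighted graph $L\in\mathcal C$ of treewidth at most $t$ that induces this graph on $X$. A *context* is any graph $R$ inducing the same graph on $X$, and $L\oplus R$ denotes their union along $X$. A subfamily $\mathcal L'\subseteq\mathcal L$ *represents* $\mathcal L$ if, whenever $L\in\mathcal L$ and $L\oplus R\in\mathcal C$, some $L'\in\mathcal L'$ of at least the same weight satisfies $L'\oplus R\in\mathcal C$.

We only need contexts in $\mathcal C$. Since $\mathcal C$ is closed under disjoint unions, we ignore the components of $L$ and $R$ that avoid $X$ when annotating.

**Signatures.** A cell is *left* if it has a vertex in $V(L)\setminus X$. A *left annotation* of $L$ consists of a set $S\subseteq V(L)$, labels on $V(L)$, and edge-disjoint left cells. The cells use no edge inside $S$ and cover all other edges with an end outside $X$. We require (A1), (A5), and (A6) within $L$, and (A2)–(A4) at the vertices outside $X$.

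The *signature* of a left annotation records $S\cap X$, the labels on $X$, and which edges inside $X$ belong to left cells. For each $x\in X$, it also records:

- whether $x$ is a child in a left cell (at most one is allowed);
- the type formed, as in (A3), by the left cells with top $x$;
- if $x\in S$, the colors of its neighbors in $S\setminus X$.

By Proposition 1(2), there are $2^{O(t)}$ signatures.

Take a canonical annotation of $L\oplus R$, and replace its left annotation by a left annotation of $L'$ with the same signature. The result is a locally valid annotation of $L'\oplus R$, because the rules at $X$ depend on the left side only through the signature. Every annotated component meets $X$, so all its atlases occur in $L\oplus R$.

**Testing (B1) and (B2).** Let $\Sigma$ be a set of fewer than $p^2$ elements, each with a value in $\mathbb F_p^*$. Choose it so that the number of elements of value $\xi$ is congruent to $\xi^{-1}$ modulo $p$.

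Given a locally valid annotation, consider assignments of an element $\alpha(v)\in\mathbb F_p$ to every vertex, and of an element $\beta(v)\in\Sigma$ to every vertex with a poor atlas. We require that $\alpha$ vanishes on $S$, that it agrees on each vertex outside $S$ and its parent, and that $\beta$ agrees on adjacent vertices. The weight of an assignment is the product of the values of $\beta(v)$ over the vertices of color $1$ with a poor atlas. In $\mathbb F_p$, the sum of all weights is
$$p^{\,g}\prod_{A}\ \sum_{\xi\in\mathbb F_p^*}\xi^{\,k_A-1}. \tag{2}$$
Here $g$ counts the cycles of the parent function, $A$ ranges over the components with a poor atlas, and $k_A$ counts the vertices of color $1$ in $A$. So (2) is non-zero exactly when (B1) and (B2) hold.

Fix $\alpha$ and $\beta$ on $X$, and sum over the rest of $L$. Use only the constraints and weights that come from left cells or involve a vertex of $V(L)\setminus X$. This assigns to each left annotation a *vector* of dimension at most $p^{3|X|}$. The quantity (2) is the inner product of this vector with a vector that depends only on the signature and on the annotation of $R$. A left annotation is chosen independently on each component of $L$, and its vector is the tensor product of the vectors of these components.

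**Lemma 8.** *Given $L$, we can list $2^{O(t)}$ left annotations of $L$ in time $2^{O(t)}\cdot|L|^{O(1)}$ with the following property. Whenever $L\oplus R\in\mathcal C$, the vector of the left part of a canonical annotation is a linear combination of the vectors of listed annotations with the same signature.*

*Proof.* Consider a component $A$ of $L$ with $j\ge1$ vertices in $X$. Try all $2^{O(j)}$ signatures on these vertices. Each of them fixes the atlas.

If the atlas is poor, try all choices of the at most $c$ vertices of $S\cap V(A)$, their labels, and the cells in which they are children. There are polynomially many choices.

If the atlas is rich, then $S\cap V(A)$ is determined. It consists of the vertices on paths of $A$ whose ends lie in $S\cap X$ or on long cycles of $A$. These paths lie in the core by Observation 1. Conversely, a core vertex lies on a long cycle, or on a path between long cycles in two disjoint blocks. Follow this cycle or path in both directions, continuing along the end cycles, until reaching $X$ or a long cycle of $A$.

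In both cases the left cells of a canonical annotation are now determined. An edge with an end outside $X$, and not inside $S$, belongs to its triangle if it has one, and is a cell by itself otherwise. Detach the far ends from the cells in which they are children. The left cells then form disjoint cacti. In each of them, the root is the unique vertex that is not a child in it, and we can recognize it from $S$ and the signature. This determines the tops, and (A3) determines the types.

In the rich case it remains to find colors and charts. Any choice that obeys the rules and the signature will do, since the vector does not depend on it. This is a constraint problem with bounded domains. Each constraint involves vertices within distance $2\rho$ in $A[S]$, and we may require this graph to have maximum degree at most $\Delta$. The constraint graph therefore has treewidth $O(t)$, and the problem can be solved in time $2^{O(t)}\cdot|L|^{O(1)}$.

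For each signature, discard the candidates that violate the rules or the signature. Among the others, keep at most $p^{3j}$ whose vectors form a basis of their span. Finally, list all combinations over the components of $L$. There are $2^{O(t)}$ of them, and the lemma follows by multilinearity of the tensor product. ∎

**Lemma 9.** *Given a family $\mathcal L$ of partial solutions on at most $n$ vertices, a representing subfamily of size $2^{O(t)}$ can be computed in time $2^{O(t)}\cdot(|\mathcal L|n)^{O(1)}$.*

*Proof.* Apply Lemma 8 to each $L\in\mathcal L$, and give each listed vector the weight of $L$. For every signature, choose a basis greedily in order of decreasing weight. Keep the partial solutions that supply basis vectors.

Suppose that $L\oplus R\in\mathcal C$, and annotate this graph canonically. Then (2) is non-zero. The left vector is a combination of chosen vectors with the same signature and at least the same weight. So one of them, belonging to a kept $L'$, has a non-zero inner product with the right vector. The resulting annotation of $L'\oplus R$ is valid, and Lemma 7 gives $L'\oplus R\in\mathcal C$. ∎

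*Proof of Theorem 3.* We find an induced subgraph in $\mathcal C$ of maximum weight. Compute a nice tree decomposition with bags of size $t=O(\mathsf{tw})$. For each node and each subset $X$ of its bag, consider the induced subgraphs in $\mathcal C$ that lie below the node and meet the bag in $X$. We store a family of size $2^{O(t)}$ representing them.

At an introduce node we add the new vertex if it belongs to $X$. At a forget node we unite the two relevant families. At a join node we form all pairwise unions. We then discard the graphs outside $\mathcal C$ and apply Lemma 9. Membership can be tested in polynomial time, by trying all branch vertices and using the disjoint paths algorithm [22].

Representation is preserved, because everything outside a child's partial solution can be regarded as its context. At a join node we exchange the two partial solutions one after the other. A heaviest graph at the root is optimal. ∎

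## 8 Proof of Theorem 4

We reduce from Multicolored Clique. The input is an $n$-vertex graph with color classes $V_1,\dots,V_q$, and we may assume that every two classes are joined by an edge. Let $r$ be maximal with $K_r\in\mathcal C$, and let $s=h^2$, so that $K_{s,s}\notin\mathcal C$.

**Tokens.** A *token* is a graph that has $3s$ copies of $K_r$ among its components. Two tokens are *joined* by adding all edges between them. Two joined tokens cannot both be kept entirely, since together they contain $K_{r+1}$. A *group* consists of at most three pairwise joined tokens of the same order $w$.

An induced subgraph in $\mathcal C$ keeps at most $w$ vertices of a group, with equality only if it keeps exactly one whole token. Indeed, suppose that it meets two tokens. Then it misses a vertex from every copy of $K_r$ in the group, and at most one token keeps $s$ or more vertices. So it keeps at most $w-3s+2(s-1)<w$ vertices.

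**Selectors.** To select one of $a$ options, take groups $1,\dots,a$, each with three tokens called *earlier*, *here*, and *later*. Omit the first *earlier* and the last *later*. Join each *later* to the *earlier* of the next group. If one whole token is kept in every group, then some *here* is kept. Conversely, we can keep any single *here*, together with *later* tokens before it and *earlier* tokens after it, and no two kept tokens are joined.

We use one selector for the vertices of each $V_i$, and one for the edges between each pair $V_i,V_j$. Apart from their copies of $K_r$, tokens contain only what is specified below, and isolated vertices that equalize the orders within a group.

**The superexponential bound.** Suppose that $\mathcal C$ is not twist-closed. Then some $G\in\mathcal C$ has a $C_4$-layout, with parts $P_0,P_1,P_2,P_3$ in cyclic order, whose $k$-twist is outside $\mathcal C$ for all $k\ge k_0$.

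We need $n$ permutations of $[m]$ such that $\sigma^{-1}\pi$ has a cycle of length at least $k_0$ for any two distinct ones. We have
$$\sum_{\pi}m^{\operatorname{cycles}(\pi)}=m(m+1)\cdots(2m-1)\le(2m)^m .$$
So at most $(2m)^m m^{-m/k_0}$ permutations have only shorter cycles. A greedy choice succeeds once $m^{m/k_0}(2\mathrm e)^{-m}\ge n$. The least such $m$ satisfies $m\log m=O(\log n)$, so the choice takes polynomial time. Assign one of these permutations, $\pi_v$, to each input vertex $v$.

A *register* consists of $m$ copies of $G[P_0]$ and $m$ copies of $G[P_2]$. Its *left filling* by $\pi$ consists of $m$ copies of $G[P_1]$. Copy $i$ is attached, as in $G$, to copy $i$ of $P_0$ and to copy $\pi(i)$ of $P_2$. A *right filling* is defined in the same way with $P_3$.

Fill a register on the left by $\pi$ and on the right by $\sigma$. The result is a disjoint union of twists of $G$, whose degrees are the cycle lengths of $\sigma^{-1}\pi$. For our permutations, it therefore belongs to $\mathcal C$ exactly when $\pi=\sigma$.

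Create a register for each ordered pair $(i,j)$ of distinct colors. The *here* token of $v\in V_i$ contains a left filling by $\pi_v$ of every register $(i,j)$. The *here* token of an edge $uv$, with $u\in V_i$ and $v\in V_j$, contains right fillings of $(i,j)$ by $\pi_u$ and of $(j,i)$ by $\pi_v$. We ask for an induced subgraph in $\mathcal C$ whose order is the total order of the registers plus the order of one token from each group.

Such a subgraph keeps all registers and exactly one whole token in each group. It therefore selects a vertex of each color and an edge for each pair of colors, and the registers force these choices to agree. So the input has a multicolored clique. Conversely, a clique gives a solution that is a disjoint union of copies of $G$, $K_r$, and $K_1$.

The instance has size $n^{O(1)}$. Put all registers in every bag, together with two consecutive groups. This gives a path decomposition of width $t=O(q^2m)$. For fixed $q$ we have $t\log t=O(\log n)$, so $2^{o(t\log t)}\le n$ once $n$ is large in terms of $q$. An algorithm as in the theorem would thus solve Multicolored Clique in time $f(q)\cdot n^{O(1)}$.

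**The single-exponential bound.** Now let $\mathcal F$ be arbitrary. Let each register consist of $\lceil\log_2 n\rceil$ groups with two tokens each, representing bits. Use no fillings. Instead, join each *here* token to the register tokens that contradict the binary names of its vertices. Ask again for one token's worth of vertices from each group. The same argument applies, and the width is $O(q^2\log n)$. ∎

## 9 Conclusions and further research

For collections of connected graphs outside an explicit exceptional family, we determined exactly when $\mathcal F$-TM-Deletion can be solved in single-exponential time. In all remaining non-exceptional cases, a full logarithmic factor in the exponent is necessary.

The case of connected collections would be completed by treating classes that are twist-closed but not lift-closed. By Section 5, the only obstacle is a wreath that appears in a lift by winding around it. Our modular test controls the degree of a lift, but it does not detect such wreaths. The simplest form of the difficulty appears to be the following question, which is close to the problems on reversals in [13]. Consider words of length $2m$ in which each of $m$ letters occurs twice. Suppose that any two words $u,v$ of a family have positions $i,j$ with $u_i=v_j\ne u_j=v_i$. Must the family have size $2^{O(m)}$?

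Collections with disconnected members need a different criterion, since a solution may then contain parts that cannot be duplicated. It would also be useful to have an algorithm that decides from $\mathcal F$ whether $\mathcal C$ is twist-closed.
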